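# A short proof of the Baumgartner–Hajnal–Todorčević theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that $(2^{<\kappa})^+\to(\kappa+\xi)^2_k$ for $\kappa$ regular and uncountable, $k$ finite, and $2^{|\xi|}<\kappa$. It uses one elementary submodel and one greedy lemma, and no stationary sets. Two further sections adapt the method to unbalanced relations. They remove forcing from the proof of the unbalanced theorem and answer two questions from the original paper.

## 1. Introduction

Throughout, $\kappa$ is a regular uncountable cardinal, $\nu=2^{<\kappa}$, $\lambda=\nu^+$, and $k$ is finite. The main theorem of [BHT], Theorem 3.1 there, is the following.

**Theorem A** (Baumgartner, Hajnal, Todorčević). *If $\xi<\log\kappa$, that is, if $2^{|\xi|}<\kappa$, then $\lambda\to(\kappa+\xi)^2_k$.*

**Previous work.** The case $\xi=1$ is due to Erdős and Rado [ER]. The case of two colours is due to Hajnal (unpublished, for $\kappa=\omega_1$) and Shelah [S1]. The proof in [BHT] takes a continuous $\lambda$-chain of elementary submodels and recursively builds ideals $I(\alpha,\sigma)$, indexed by ordinals and sequences of colours. It then uses reflection points of stationary sets, stabilization on a stationary set, and a diagonal intersection. Hajnal and Larson give an exposition in [HL, §§4.2–4.3].

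Brodsky [B] extends the theorem to trees by developing a theory of stationary subtrees. Shelah [S2] treats infinitely many colours above a strongly compact cardinal, using normal filters and compactness. His argument also gives Theorem A for finite $\xi$.

**What is new.** Section 2 proves Theorem A in full. We replace the ideals $I(\alpha,\sigma)$ by a notion of largeness defined directly from the colouring. It mentions no model, no ordinal $\alpha$, and no ordering of the colours, so it reflects by elementarity alone. This eliminates the chain of models, the iterated ideals, all clubs and stationary sets, and the partition lemma for indecomposable ordinals.

We keep from [BHT] the filter attached to a model, the idea of maximizing a collection of colours, and the final pigeonhole argument. Our blocks play the role of their "good sets". Sets with a similar partition property occur in [S2].

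The remaining sections are not needed for Theorem A. They prove the following.

**Theorem B.** *If $\rho\ge\omega$ and $\xi\ge1$ are ordinals with $|\rho|^{|\xi|}<\kappa$, then $\lambda\to(\kappa+\rho,(\kappa+\xi)_k)^2$.*

**Theorem C.** *For every $n<\omega$, $\lambda\to(\kappa^{\omega+2}+n,(\kappa+n)_k)^2$, where the exponentiation is ordinal exponentiation.*

With $\kappa^{\omega+2}+1$ as its first goal, Theorem C is [BHT, Theorem 4.1], proved there by forcing and absoluteness. Our proof is direct. Under GCH, Theorems B and C give
$$\omega_3\to(\omega_2+\omega_1,\ \omega_2+\omega)^2\qquad\text{and}\qquad \omega_2\to(\omega_1^{\omega+2}+2,\ \omega_1+2)^2 .$$
These are the second and third questions of [BHT, §0]. I know of no earlier solution to either. We do not treat [BHT, Theorem 5.1], which concerns colourings of the ordinals $\lambda\cdot m$.

## 2. Proof of Theorem A

Fix $f:[\lambda]^2\to k$, and assume $\xi\ge1$. For $j<k$, $\beta<\lambda$ and $y\subseteq\lambda$, put
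$$L_j(\beta)=\{\alpha<\beta: f\{\alpha,\beta\}=j\},\qquad N_j(y)=\{\beta<\lambda: y\subseteq L_j(\beta)\}.$$

### Large sets

Call a set *small* if it is finite or has cardinality at most $|\xi|$. A union of $|\xi|$ small sets is small, and there are fewer than $\kappa$ functions from a small set to $k$. Let $R\subseteq k$.

- An *$R$-block* is a nonempty small set $x\subseteq\lambda$ such that, for every $g:x\to R$, there is $i\in R$ for which $g^{-1}(i)$ contains an $i$-homogeneous set of type $\xi$.
- A subset of $\lambda$ is *$R$-rich* if it contains an $R$-block and, for each $i\in R$, an $i$-homogeneous set of type $\kappa$.
- A subset of $\lambda$ is *$R$-large* if it is not a union of fewer than $\kappa$ sets that are not $R$-rich.

Every $R$-large set is $R$-rich. The sets that are not $R$-large are closed under subsets and, since $\kappa$ is regular, under unions of fewer than $\kappa$ sets. Singletons are vacuously $\emptyset$-blocks, so "$\emptyset$-large" means "nonempty".

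**Lemma 1.** *If $X$ is not $(R\cup\{j\})$-large, then $X\cap N_j(y)$ is not $R$-large for some $y\in[X]^{<\kappa}$.*

*Proof.* We first prove this with "rich" in place of "large". Suppose that $X\cap N_j(y)$ is $R$-rich for every $y\in[X]^{<\kappa}$. In particular, $X$ is $R$-rich. Recursively choose $R$-blocks
$$x_\eta\subseteq X\cap N_j\Big(\bigcup_{\zeta<\eta}x_\zeta\Big)\qquad(\eta<\kappa).$$
Picking one point from each $x_\eta$ gives a $j$-homogeneous set of type $\kappa$.

Moreover, $x=\bigcup_{\eta<\xi}x_\eta$ is an $(R\cup\{j\})$-block. Indeed, let $g:x\to R\cup\{j\}$. If $g$ maps some $x_\eta$ into $R$, use the fact that $x_\eta$ is an $R$-block. Otherwise each $x_\eta$ with $\eta<\xi$ has a point in $g^{-1}(j)$, and these points form a $j$-homogeneous set of type $\xi$. So $X$ is $(R\cup\{j\})$-rich.

Now let $X$ be the union of fewer than $\kappa$ sets $X_s$ that are not $(R\cup\{j\})$-rich. Choose $y_s\in[X_s]^{<\kappa}$ such that $X_s\cap N_j(y_s)$ is not $R$-rich. These sets cover $X\cap N_j(y)$, where $y=\bigcup_s y_s$. ∎

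### The model

Let $\chi$ be a sufficiently large regular cardinal. Since $\nu^{<\kappa}=\nu$, there is $M\prec H(\chi)$ with $|M|=\nu$, $\nu\cup\{\kappa,f\}\subseteq M$ and $[M]^{<\kappa}\subseteq M$. Every element of $M$ of size at most $\nu$ is a subset of $M$. Hence $\delta=M\cap\lambda$ is an ordinal below $\lambda$. Put
$$\mathcal F=\{D\in M:\ \delta\in D\subseteq\lambda\}.$$
The closure of $M$ gives two facts.

**(F1)** $\mathcal F$ is closed under intersections of fewer than $\kappa$ sets.

**(F2)** If $y\subseteq L_j(\delta)$ and $|y|<\kappa$, then $N_j(y)\in\mathcal F$.

### The argument

Choose a maximal $R\subseteq k$ such that
$$D\cap\delta\text{ is $R$-large for every }D\in\mathcal F.\tag{$*$}$$
This is possible because $R=\emptyset$ satisfies $(*)$: by elementarity, each $D\in\mathcal F$ has an element in $M$.

**Step 1.** *There is $E\in\mathcal F$ such that $E\cap L_j(\delta)$ is not $R$-large for any $j\in k\setminus R$.*

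Fix $j\in k\setminus R$. By maximality there is $D\in\mathcal F$ such that $D\cap\delta$ is not $(R\cup\{j\})$-large. Lemma 1, applied to $D\cap L_j(\delta)$, gives $y\in[L_j(\delta)]^{<\kappa}$ such that $D\cap N_j(y)\cap L_j(\delta)$ is not $R$-large. By (F1) and (F2), $E_j=D\cap N_j(y)$ belongs to $\mathcal F$. Let $E$ be the intersection of the sets $E_j$, with $E=\lambda$ if $R=k$.

**Step 2.** By $(*)$, $E\cap\delta$ is $R$-large. By elementarity there is $\gamma<\delta$ such that $A=E\cap\gamma$ is $R$-large. As $A\in M$, the set
$$T=\{\beta\in[\gamma,\lambda):\ A\cap L_j(\beta)\text{ is not $R$-large for any }j\in k\setminus R\}$$
belongs to $M$. It contains $\delta$ by Step 1. So $T\in\mathcal F$, and by $(*)$ it contains an $R$-block $x$.

**Step 3.** Partition the points $\alpha\in A$ according to the function $\beta\mapsto f\{\alpha,\beta\}$ on $x$. There are fewer than $\kappa$ classes, so some class $B$ is $R$-large. Let $g:x\to k$ be its function. For $\beta\in x$ we have $B\subseteq A\cap L_{g(\beta)}(\beta)$ and $\beta\in T$, so $g(\beta)\in R$.

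Since $x$ is an $R$-block, there are $i\in R$ and an $i$-homogeneous $y\subseteq g^{-1}(i)$ of type $\xi$. Since $B$ is $R$-rich, it contains an $i$-homogeneous set $H$ of type $\kappa$. Then $H\cup y$ is $i$-homogeneous of type $\kappa+\xi$. This proves Theorem A. ∎

## 3. Proof of Theorem B

In this section and the next we keep the notation $f,L_j,N_j,M,\delta,\mathcal F$. The number of colours is an arbitrary finite number, and colour $0$ has the first goal.

Put $\mu=|\rho|^{|\xi|}$, so that $\mu^{|\xi|}=\mu<\kappa$. Let $\xi_0=\rho$, and let $\xi_i=\xi$ for $i\neq0$. Redefine an *$R$-block* to be a nonempty set $x\subseteq\lambda$ of size at most $\mu$ that has a family of at most $\mu$ pairs $(i,y)$, called *targets*, such that:

- in each target, $i\in R$ and $y\subseteq x$ is $i$-homogeneous of type $\xi_i$;
- for every $g:x\to R$ there is a target $(i,y)$ with $y\subseteq g^{-1}(i)$.

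Define rich and large sets from these blocks as before.

Lemma 1 still holds if $j\ne0$ or $R=\emptyset$. In its proof, take $x=\bigcup_{\eta<\xi_j}x_\eta$. Keep the targets of these blocks, and add $(j,y)$ for every set $y$ consisting of one point from each of them. If $j\ne0$, this adds at most $\mu^{|\xi|}=\mu$ targets. If $R=\emptyset$, take the blocks $x_\eta$ to be singletons, so that it adds only one.

If $\{0\}$ satisfies $(*)$, choose the maximal $R$ to contain $0$. Then Step 1 needs Lemma 1 only for $j\neq0$. If $\{0\}$ does not satisfy $(*)$, the argument of Step 1 for the empty set of colours and $j=0$ gives $E_0\in\mathcal F$ disjoint from $L_0(\delta)$. In that case choose any maximal $R$, and use this $E_0$ in Step 1.

Step 2 now gives $A$ and $x$ as before. Remove from $A$ the sets $A\cap L_j(\beta)$ for $\beta\in x$ and $j\notin R$. The remainder is $R$-large. For each remaining $\alpha$, the function $\beta\mapsto f\{\alpha,\beta\}$ maps $x$ into $R$, so it is constantly $i$ on $y$ for some target $(i,y)$. One target serves an $R$-large set of points $\alpha$. That set contains an $i$-homogeneous $H$ of type $\kappa$, and $H\cup y$ is $i$-homogeneous of type $\kappa+\xi_i$. ∎

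## 4. Proof of Theorem C

Assume throughout this section:

**(H)** For $i\ne0$ there is no $i$-homogeneous set of type $\kappa+n$.

All filters are proper. A set is *positive* for a filter if it meets every member of the filter, and *null* otherwise. A filter on $\lambda$ is *bounded* if it contains a bounded subset of $\lambda$.

### 4.1. Reflecting a filter into colour 0

The next lemma is an ultrafilter version of the maximal choice of $R$ in Section 2.

**Lemma 2.** *Let $\mathcal W\in M$ be a family of bounded filters on $\lambda$ such that each $D\in\mathcal F$ belongs to some member of $\mathcal W$. Then there are $W\in\mathcal W\cap M$ and a $W$-positive $X\in M$ such that $X\setminus L_0(\delta)$ is $W$-null.*

*Proof.* Suppose not. Extend each $W\in\mathcal W$ as follows. Run through $\beta<\lambda$ in increasing order, adding $\lambda\setminus L_0(\beta)$ whenever this preserves the finite intersection property. Then extend the result to an ultrafilter $U_W$. Choose the map $W\mapsto U_W$ in $M$.

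If $W\in M$, every finite intersection $X$ of sets added before stage $\delta$ is $W$-positive and belongs to $M$. By supposition, $X\setminus L_0(\delta)$ is $W$-positive too. So $\lambda\setminus L_0(\delta)$ is added, and $L_0(\delta)\notin U_W$.

Work in the compact space of ultrafilters on $\lambda$. Let $K\in M$ be the union of the closures of the sets $\{U_W:W\in\mathcal V\}$ for $\mathcal V\in[\mathcal W]^{\le\nu}$. Its members are bounded, and it contains the closure of each of its subsets of size at most $\nu$. Also
$$L_0(\delta)\notin U\quad\text{for all }U\in K\cap M,\tag{1}$$
since a witnessing $\mathcal V$ can be chosen in $M$, and then $\mathcal V\subseteq M$.

Say that an ultrafilter *has colour $i$* if each of its members contains an $i$-homogeneous set of type $\kappa$. This is a closed condition. Choose a maximal $R\subseteq k$ such that every $D\in\mathcal F$ belongs to some $U_D\in K$ having all colours in $R$. The empty set qualifies. By elementarity, take each $U_D$ in $M$. Being bounded, it then contains $[0,\delta)$.

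By compactness, choose
$$U\in\bigcap_{E\in\mathcal F}\overline{\{U_D: D\in\mathcal F,\ D\subseteq E\}}.$$
Then $U\in K$, $\mathcal F\subseteq U$, $[0,\delta)\in U$, and $U$ has all colours in $R$. Take $j$ with $L_j(\delta)\in U$.

The ultrafilter $U$ has colour $j$. Indeed, given $X\in U$, (F2) lets us choose $\kappa$ points successively, each from $X\cap L_j(\delta)\cap N_j(y)$, where $y$ is the set of earlier points. Hence $j\in R$ by maximality.

Some $U_D$ contains $L_j(\delta)$, so $j\ne0$ by (1). The set $\{\beta:L_j(\beta)\in U_D\}$ belongs to $\mathcal F\subseteq U$, so it contains a $j$-homogeneous set $y$ of size $n$. Then $\bigcap_{\beta\in y}L_j(\beta)$ belongs to $U_D$, so it contains a $j$-homogeneous set of type $\kappa$. Adding $y$ to this set contradicts (H). ∎

### 4.2. Bushes

We define *bushes* inductively. A bush is either an ordinal below $\lambda$, called a *leaf*, or a family $v=(v_s:s\in S)$ of bushes, called its *children*, where $S\subseteq\nu$ carries a $\kappa$-complete filter. "Almost all children" and "a positive set of children" refer to this filter.

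Leaves have height $0$. A non-leaf has height $h+1$ if all its children have height $h$. It has height $\omega$ if all its children have finite height and, for every $m<\omega$, those of height at least $m$ form a positive set.

Each bush determines a bounded filter $W(v)$ on $\lambda$. For a leaf, it is the principal ultrafilter at $v$. Otherwise, $X\in W(v)$ means that $X\in W(v_s)$ for almost all $s$.

Define $u\lhd v$ recursively. For two leaves it means $u\in L_0(v)$. In all other cases it means that both of the following hold:

- if $u$ is not a leaf, then $u_s\lhd v$ for almost all $s$;
- if $v$ is not a leaf, then $u\lhd v_t$ for almost all $t$.

By induction, for a leaf $\beta$ we have $u\lhd\beta$ if and only if $L_0(\beta)\in W(u)$. A bush $v$ is *coherent* if each child $v_s$ is coherent and satisfies $v_s\lhd v$. In particular, leaves are coherent.

The only *pruning* of a leaf is itself. A pruning of any other bush keeps a positive set of its children, with the restricted filter, and replaces each by one of its prunings. By induction, if $u\lhd v$, then $u'\lhd v'$ for all prunings $u'$ of $u$ and $v'$ of $v$. So pruning preserves coherence. It also preserves finite heights.

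For a $W(v)$-positive set $X$, define a pruning $v|X$ recursively. Keep the children $v_s$ for which $X$ is $W(v_s)$-positive, which form a positive set, and replace each by $v_s|X$. By induction, $W(v|X)\supseteq W(v)\cup\{X\}$.

Let $P$ be the set of bushes $u\in M$ with $u\lhd\delta$.

**Lemma 3.**

(a) *For each $h\le\omega+1$ there is a coherent bush $w$ of height $h$ such that $\mathcal F\subseteq W(w)$, $u\lhd w$ for all $u\in P$, and, if $h>0$, $w\lhd\delta$.*

(b) *For each $h\le\omega$, $Q\in[P]^{<\kappa}$ and $D\in\mathcal F$, there is a coherent $v\in P$ of height $h$ such that $D\in W(v)$ and $u\lhd v$ for all $u\in Q$.*

*Proof.* We prove both parts together by induction on $h$.

(a) For $h=0$, take $w=\delta$. For $h>0$, index the children of $w$ by the triples $(Q,D,l)$ with $Q\in[P]^{<\kappa}$ and $D\in\mathcal F$. Here $l=h-1$ if $h$ is a successor, and $l$ ranges over $\omega$ if $h=\omega$. There are at most $\nu$ triples. The child at $(Q,D,l)$ is given by (b) at height $l$. Use the filter generated by the sets
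$$\{(Q',D',l): Q'\supseteq Q,\ D'\subseteq D\},$$
in which $l$ is unrestricted. It is $\kappa$-complete by (F1).

Then $w$ has height $h$, $\mathcal F\subseteq W(w)$, and $w\lhd\delta$. We show $u\lhd w$ by induction on $u\in P$. By construction, $u\lhd w_t$ for almost all $t$. If $u$ is not a leaf, all its children lie in $M$, so almost all lie in $P$, and these satisfy $u_s\lhd w$ by induction. Thus $u\lhd w$. This applies in particular to the children of $w$, so $w$ is coherent.

(b) Let $\mathcal B\in M$ be the set of coherent bushes $v$ of height $h$ with $D\in W(v)$ and $u\lhd v$ for all $u\in Q$. It contains the bush $w$ from (a).

If $h$ is finite, Lemma 2 applies to $\{W(v):v\in\mathcal B\}$. It gives $v\in\mathcal B\cap M$ and a $W(v)$-positive $X\in M$ with $L_0(\delta)\in W(v|X)$. So $v|X\in\mathcal B\cap P$, as required.

If $h=\omega$, let $v^m$ be $v$ with its children of height less than $m$ removed. Apply Lemma 2 to the increasing unions $\bigcup_{m<\omega} W(v^m)$ for $v\in\mathcal B$. We obtain $v\in\mathcal B\cap M$, $X\in M$ and $m<\omega$ such that $X$ is $W(v^l)$-positive for every $l$, and $X\setminus L_0(\delta)$ is $W(v^m)$-null. The first property ensures that $v^m|X$ still has height $\omega$. The second gives $v^m|X\lhd\delta$. So $v^m|X\in\mathcal B\cap P$. ∎

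### 4.3. A homogeneous set of type $\kappa^{\omega+2}$

Take a coherent bush $w$ of height $\omega+1$. A *list* is a linearly ordered family of coherent bushes, possibly with repetitions, in which $u\lhd v$ whenever $u$ precedes $v$.

Suppose a list has fewer than $\kappa$ entries, and $v$ is a non-leaf entry. Then almost every child $v_s$ can be inserted immediately before $v$. Indeed, $v_s\lhd v$ by coherence, each other entry imposes a condition satisfied by almost all $s$, and the filter is $\kappa$-complete.

Start with the list $(w)$ and make $\kappa$ such insertions, taking unions at limit stages. By bookkeeping, arrange that every non-leaf entry receives $\kappa$ children. For an entry of height $\omega$, choose its $(\omega\cdot\eta+m)$-th inserted child to have height at least $m$, for all $\eta<\kappa$ and $m<\omega$.

In the final list, each entry forms an interval together with its descendants. The intervals of its children appear in the order of their insertion. So the leaves in the interval of an entry have order type

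- $\kappa^m$, if the entry has finite height $m$;
- $\kappa^\omega\cdot\kappa=\kappa^{\omega+1}$, if it has height $\omega$;
- $\kappa^{\omega+2}$, if it is $w$.

By the definition of $\lhd$, the leaves are listed in increasing order and form a $0$-homogeneous set. Hence (H) yields a $0$-homogeneous set of type $\theta=\kappa^{\omega+2}$.

### 4.4. The last $n$ points

Each $D\in\mathcal F$ is unbounded in $\lambda$, since otherwise it would have a bound in $M$, below $\delta$. Applying the result just proved to $f\restriction[D]^2$, we see that $D$ contains a $0$-homogeneous set of type $\theta$.

The ordinal $\theta$ is a power of $\omega$, so a finite union of sets of ordinals of type less than $\theta$ has type less than $\theta$. Each $0$-homogeneous $x$ of type $\theta$ therefore gives a bounded filter
$$\{Y\subseteq\lambda:\operatorname{otp}(x\setminus Y)<\theta\}.$$
Apply Lemma 2 to these filters. We get $x,X\in M$ such that $z=x\cap X$ is $0$-homogeneous of type $\theta$ and $\operatorname{otp}(z\setminus L_0(\delta))<\theta$.

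The set $\{\beta:\operatorname{otp}(z\setminus L_0(\beta))<\theta\}$ thus belongs to $\mathcal F$, so it contains a $0$-homogeneous set $y$ of size $n$. Then
$$\Big(z\cap\bigcap_{\beta\in y}L_0(\beta)\Big)\cup y$$
is $0$-homogeneous of type $\theta+n$. This proves Theorem C. ∎

## References

[B] A. M. Brodsky, *A theory of stationary trees and the balanced Baumgartner–Hajnal–Todorcevic theorem for trees*, Acta Math. Hungar. 144 (2014); arXiv:1312.4700.

[BHT] J. E. Baumgartner, A. Hajnal and S. Todorčević, *Extensions of the Erdős–Rado theorem*, in: Finite and Infinite Combinatorics in Sets and Logic (Banff, 1991), Kluwer, 1993, 1–17; arXiv:math/9311207.

[ER] P. Erdős and R. Rado, *A partition calculus in set theory*, Bull. Amer. Math. Soc. 62 (1956), 427–489.

[HL] A. Hajnal and J. A. Larson, *Partition relations*, in: Handbook of Set Theory (M. Foreman and A. Kanamori, eds.), Springer, 2010.

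[S1] S. Shelah, *Notes on combinatorial set theory*, Israel J. Math. 14 (1973), 262–277.

[S2] S. Shelah, *A partition relation using strongly compact cardinals*, Proc. Amer. Math. Soc. 131 (2003); arXiv:math/0103155.
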